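# Critical stable SDEs with discontinuous drift: existence, uniqueness under small mean oscillation, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX_t=b(t,X_t)\,dt+dZ_t$, where $Z$ is any non-degenerate symmetric 1-stable process in $\mathbb R^d$. Weak well-posedness was known for bounded drifts that are continuous or small. We prove a Krylov estimate for bounded drifts of any size, which gives weak existence for every bounded Borel drift. We prove uniqueness in law for bounded drifts with small local mean oscillation in $x$, in particular for all bounded VMO drifts. We then show that boundedness alone does not give uniqueness: there are two-valued counterexamples, autonomous if $d\ge2$ and time-dependent if $d=1$. This answers negatively the critical case of a problem stated by Song and Xie.

## 1. Results

Let $Z$ be a Lévy process in $\mathbb R^d$ with $\mathbb E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, where
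$$\psi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\theta|\,\mu(d\theta),\qquad \kappa^{-1}|\xi|\le\psi(\xi)\le\kappa|\xi| .$$
The measure $\mu$ may be singular, as in the cylindrical case. Write $L$ for the generator, $\nu$ for the symmetric Lévy measure, and $p_t$ for the density of $Z_t$. We consider
$$X_t=X_0+\int_0^t b(r,X_r)\,dr+Z_t. \tag{1}$$

A *$K$-process* is a process $X_t=X_0+\int_0^t\beta_r\,dr+Z_t$, where $Z$ is an $(\mathcal F_t)$-Lévy process as above, $X_0$ is $\mathcal F_0$-measurable, and $\beta$ is progressively measurable with $|\beta|\le K$. It is a *weak solution* of (1) if $\beta_r=b(r,X_r)$.

The laws of weak solutions are exactly the solutions of the martingale problem for $L+b\cdot\nabla$ on $C_b^2$. One direction is Itô's formula. For the other, put $Z=X-X_0-\int b$; the product rule shows that $e^{i\xi\cdot Z_t+t\psi(\xi)}$ is a martingale.

### Previous results

- For $d=1$, Tsuchiya [15] proved well-posedness for small bounded drifts, and Tanaka, Tsuchiya and Watanabe [14] for bounded continuous drifts.
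- For bounded continuous autonomous drifts in every dimension, well-posedness is the main theorem of Chaudru de Raynal, Menozzi and Priola [2]. Komatsu [6] had treated spectral measures with a density.
- Song and Xie [13, Section 2] proved well-posedness when $\|b\|_\infty$ is small, for a larger class of operators; see also Zhao [18]. They state the removal of the smallness assumption as an open problem.
- For isotropic $Z$ and large bounded drifts, Silvestre [12] proved Hölder estimates for the Kolmogorov equation with bounded right-hand side. Related estimates for oblique derivative problems are in [4].

The recent results [5, 17] on measurable and singular drifts concern stability index greater than 1.

### New results

Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

**Theorem 1 (Krylov estimate and existence).** *There is $C_0=C_0(d,\kappa)$ such that, for every $K$-process $X$, every finite $q\ge C_0(1+K^2)$ and every Borel $f\ge0$,*
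$$\mathbb E\int_0^T f(t,X_t)\,dt\le C(d,\kappa,q,T)\,\|f\|_{L^q([0,T]\times\mathbb R^d)}. \tag{2}$$
*If $f$ is $\mathbb Z^d$-periodic in $x$, the same holds with the norm of $L^q([0,T]\times\mathbb T^d)$. Equation (1) has a weak solution for every bounded Borel $b$ and every initial law.*

Extend $b$ by zero if it is given only for $t\ge0$. Let $\operatorname{av}_B$ denote the average over a ball $B\subset\mathbb R^{1+d}$, and set
$$\operatorname{osc}(b,B)=\inf_c\ \operatorname{av}_B|b(t,x)-c(t)|,\qquad \omega_b(z)=\lim_{R\downarrow0}\ \sup_{B\subset B(z,R)}\operatorname{osc}(b,B).$$
The infimum is over Borel functions $c:\mathbb R\to\mathbb R^d$. If $|b|\le K$, we may restrict it to $|c|\le K$.

**Theorem 2 (well-posedness).** *For every $K$ there is $\delta=\delta(K,\psi)>0$ with the following property. If $b$ is Borel, $|b|\le K$ and $\omega_b\le\delta$ everywhere, then for every initial law (1) has a weak solution, and all weak solutions have the same law.*

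Continuous drifts have $\omega_b=0$, so Theorem 2 contains the theorem of [2]. It also covers sufficiently small drifts. In addition it covers every $b\in L^\infty\cap\mathrm{VMO}(\mathbb R^d)$, whatever its size. Examples are bounded $W^{1,d}$ fields and $K\sin(\log\log(e+1/|x|))\,e_1$. No regularity in time is required.

The oscillation hypothesis cannot be dropped. Put $\sigma=\psi(e_1)$.

**Theorem 3 (non-uniqueness).** *There is an absolute constant $K_*$ such that the following holds for $K\ge K_*\sigma$. In each of the cases*

*(a) $d\ge2$ and $b(x)=V(x_1,x_2)\,e_1$,*

*(b) $d\ge1$ and $b(t,x)=V(x_1,t)\,e_1$,*

*there is a Borel function $V:\mathbb T^2\to\{-K,K\}$ such that, from every starting point, (1) has two weak solutions with different one-dimensional marginals.*

The restriction $d\ge2$ in (a) is necessary.

**Theorem 4.** *If $d=1$ and $b=b(x)$ is bounded and Borel, then pathwise uniqueness, and hence uniqueness in law, holds for (1).*

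Theorems 1–3 are the main contribution. Theorem 4 completes the classification. It is close to work on planar obliquely reflected Brownian motion [1, 16], and we claim no novelty for the complex-analytic device in its proof.

Theorem 1 is proved by a monotonicity argument along an auxiliary heat flow. Theorem 2 combines it with the sharp-function approach to $\mathrm{VMO}_x$ coefficients, due to Krylov [7]. The idea of obtaining non-uniqueness by iterated homogenization comes from the diffusion counterexamples of Nadirashvili [10] and Safonov [11]. Our iteration uses laminates, as in convex integration.

## 2. Proof of Theorem 1

### 2.1 The estimate

Put $a=1/(q-1)$, so that $p=1+a$ is conjugate to $q$. Taking $C_0$ large, we may assume $a\le 1/(4d)$. Let $g_s$ be the kernel of $e^{s\Delta}$ on $\mathbb T^d$. Fix $\varepsilon>0$. For $s\ge0$, $t\in[0,T]$ and $x\in\mathbb T^d$, define
$$\rho=\mathbb E\,g_{s+\varepsilon}(x-X_t),\qquad \rho v=\mathbb E[\beta_t\,g_{s+\varepsilon}(x-X_t)],\qquad \ell=\nabla\log\rho,\qquad w=\rho^{p/2}.$$
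Then $|v|\le K$, and $\rho$, $\rho v$ and $\rho\ell$ solve the heat equation in $(s,x)$.

For fixed $\varepsilon$, $\rho$ is bounded above and below by positive constants. All $(s,x)$-derivatives of $\rho$ and $v$ are bounded and decay exponentially as $s\to\infty$, uniformly in $t$, and $\rho\to1$. This justifies the integrations by parts below.

Write $\langle F\rangle=\int_0^T\!\int_{\mathbb T^d}\rho^pF\,dx\,dt$. Define the following functions of $s$:
$$M=\langle1\rangle,\qquad I=\langle|\ell|^2\rangle,\qquad Q=\langle|v|^2\rangle,\qquad A=\langle v\cdot\ell\rangle,$$
$$W_r=\int_0^T\sum_{k\in\mathbb Z^d}|2\pi k|^{2r}\,|\hat w(s,t,k)|^2\,dt .$$
We shall bound $M(0)$ independently of $\varepsilon$.

**Step 1: monotonicity in $s$.** Suppose $\rho f$ and $\rho h$ solve the heat equation. Then
$$\partial_s(fh)=\Delta(fh)+2\ell\cdot\nabla(fh)-2\nabla f\cdot\nabla h,\qquad \partial_s\rho^p=\Delta\rho^p-pa\rho^p|\ell|^2 .$$
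Integration by parts gives
$$\begin{aligned}-\frac d{ds}\langle fh\rangle&=\big\langle2\nabla f\cdot\nabla h+2a\,\ell\cdot\nabla(fh)+pa|\ell|^2fh\big\rangle\\&=2\big\langle(\nabla f+af\ell)\cdot(\nabla h+ah\ell)\big\rangle+a(1-a)\big\langle|\ell|^2fh\big\rangle .\end{aligned} \tag{3}$$
The last expression is a positive semidefinite bilinear form in $(f,h)$. Apply it to $1$ and to the components of $v$ and $\ell$. This yields
$$-M'=paI,\qquad Q'\le0,\qquad I'\le0,\qquad |A'|\le(-Q')^{1/2}(-I')^{1/2}.$$
Set $N=\int_0^\infty I\,ds=\int_0^\infty s(-I')\,ds$, which is finite. Then
$$M(0)=T+paN. \tag{4}$$
Since $\int_0^\infty(-Q')\,ds\le Q(0)\le K^2M(0)$, the Cauchy–Schwarz inequality gives
$$\int_0^\infty s^{-1/2}A\,ds=-2\int_0^\infty s^{1/2}A'\,ds\le2K\sqrt{M(0)N}. \tag{5}$$

**Step 2: interpolation.** Let $S=\nabla\ell+a\,\ell\otimes\ell$. By (3), $2\langle|S|^2\rangle\le-I'$. We use an integration by parts familiar from the study of Fisher information: integrating $\operatorname{div}(\rho^p|\ell|^2\ell)$ gives
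$$(1-2a)\langle|\ell|^4\rangle=-\big\langle2\,\ell\cdot S\ell+|\ell|^2\operatorname{tr}S\big\rangle .$$
As $a\le1/4$, it follows that $\langle|\ell|^4\rangle\le C_d\langle|S|^2\rangle$. Moreover
$$\nabla^2w=\tfrac p2\,w\,\big(S+\tfrac{1-a}2\,\ell\otimes\ell\big),$$
so $W_2\le C_d(-I')$.

By Hölder's inequality, $\frac{p^2}4I=W_1\le W_{1/2}^{2/3}W_2^{1/3}$. A second application of Hölder's inequality gives
$$N\le4\Big(\int_0^\infty s^{-1/2}W_{1/2}\,ds\Big)^{2/3}\Big(\int_0^\infty sW_2\,ds\Big)^{1/3}.$$
The last integral is at most $C_dN$. Therefore
$$N\le C_d\int_0^\infty s^{-1/2}W_{1/2}\,ds. \tag{6}$$

**Step 3: the equation in $t$.** By Itô's formula, $\rho$ is Lipschitz in $t$ and $\partial_t\rho=L\rho-\operatorname{div}(\rho v)$. Multiplying by $p\rho^a$ and integrating, we get
$$\int\rho(s,T)^p\,dx-\int\rho(s,0)^p\,dx=p\int_0^T\!\!\int\rho^aL\rho\,dx\,dt+paA(s). \tag{7}$$
For smooth periodic $f,h$,
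$$-\int fLh\,dx=\frac12\iint\big(f(x+y)-f(x)\big)\big(h(x+y)-h(x)\big)\,\nu(dy)\,dx.$$
The Stroock–Varopoulos inequality states that $(\xi-\eta)(\xi^a-\eta^a)\ge\frac{4a}{p^2}(\xi^{p/2}-\eta^{p/2})^2$ for $\xi,\eta>0$. Since $p\le2$, it gives
$$-\int_0^T\!\!\int\rho^aL\rho\ \ge\ -a\int_0^T\!\!\int wLw\ \ge\ a\kappa^{-1}W_{1/2}.$$
Also $\int\rho(s,T)^p\,dx\ge1$ and $\int\rho(s,0)^p\,dx\le\|g_s\|_\infty^a$. Hence (7) implies
$$\kappa^{-1}W_{1/2}(s)\le A(s)+a^{-1}\big(\|g_s\|_\infty^a-1\big). \tag{8}$$

**Step 4: conclusion.** Let $D=a^{-1}\int_0^\infty s^{-1/2}(\|g_s\|_\infty^a-1)\,ds$. This is finite, because $\|g_s\|_\infty\le Cs^{-d/2}$ for $s\le1$, $ad<1$, and $g_s\to1$ exponentially as $s\to\infty$.

Combining (5), (6) and (8), we find $C_1=C_1(d,\kappa)$ with
$$N\le C_1\big(K\sqrt{M(0)N}+D\big),\qquad\text{hence}\qquad N\le C_1^2K^2M(0)+2C_1D .$$
Choose $C_0$ so large that $q\ge C_0(1+K^2)$ implies $4aC_1^2K^2\le1$. Then (4) gives $M(0)\le2T+8aC_1D$.

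For continuous periodic $f$ we have
$$\Big|\mathbb E\int_0^T(g_\varepsilon*f)(t,X_t)\,dt\Big|\le M(0)^{1/p}\|f\|_{L^q([0,T]\times\mathbb T^d)}.$$
Letting $\varepsilon\to0$, we see that the occupation measure on $[0,T]\times\mathbb T^d$ has a density bounded in $L^p$. This proves the periodic estimate for Borel $f$. Applying it to $\big(\sum_{k\in\mathbb Z^d}f(t,x+k)^q\big)^{1/q}\ge f$ gives (2).

### 2.2 Stability and existence

Suppose $f_j\to0$ almost everywhere and $\sup_j\|f_j\|_\infty<\infty$. Then
$$\mathbb E\int_0^T|f_j|(t,X_t)\,dt\to0 \tag{9}$$
uniformly over $K$-processes whose initial laws lie in a given tight family. To see this, apply (2) on $\{|x|\le R\}$, and use $|X_t|\le|X_0|+KT+\sup_{r\le T}|Z_r|$ for the remainder.

**Lemma 5.** *Let $X^n=X_0^n+Y^n+Z^n$ be $K$-processes, where $Y^n_t=\int_0^t\beta^n_r\,dr$ and $X_0^n$ converges in law. Let $b$ be bounded and Borel, and suppose that*
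$$\mathbb E\Big|Y^n_t-\int_0^tb(r,X^n_r)\,dr\Big|\to0\quad\text{for every }t. \tag{10}$$
*Then a subsequence of $(X_0^n,Y^n,Z^n)$ converges in law to a triple $(X_0,Y,Z)$ for which $X=X_0+Y+Z$ is a weak solution of (1).*

*Condition (10) holds if $X^n$ solves (1) with drift $b_n$, where $|b_n|\le K$ and $b_n\to b$ almost everywhere.*

*Proof.* The $Y^n$ are $K$-Lipschitz, so the triples are tight in $\mathbb R^d\times C(\mathbb R_+,\mathbb R^d)\times D(\mathbb R_+,\mathbb R^d)$. In a limit, $Z_{t+\cdot}-Z_t$ is independent of $(X_0,Y_r,Z_r)_{r\le t}$, and $Y$ is $K$-Lipschitz. Thus $X$ is a $K$-process.

If $b$ is bounded and continuous, then $|Y_t-\int_0^tb(r,X_r)\,dr|$ is a bounded continuous functional of the triple, so its expectation passes to the limit. By (9), applied to both $X^n$ and $X$, the same is true for bounded Borel $b$. By (10) the limit is zero. The last assertion also follows from (9). ∎

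For existence, let $b_n$ be mollifications of $b$. They are Lipschitz, so the corresponding equations have solutions, and Lemma 5 applies. This completes the proof of Theorem 1. ∎

By conditioning, (2) also holds for $f(S+t,X_t)$ with $S$ being $\mathcal F_0$-measurable and the norm taken over $\mathbb R^{1+d}$. The existence proof therefore also allows a random starting time.

## 3. Proof of Theorem 2

In this section constants may depend on $K$ and $\psi$. Put $n=d+1$ and $m=4n+1$, so that the conjugate exponent is $m'=1+\frac1{4n}$. Write $[f]_B=\inf_c\operatorname{av}_B|f-c|$, with the infimum over constants.

Define an operator $\mathcal T$ on $L^2(\mathbb R^{1+d})$ through the Fourier transform in $x$:
$$\widehat{\mathcal Th}(t,\xi)=i\xi\int_t^\infty e^{-(r-t)\psi(\xi)}\,\hat h(r,\xi)\,dr .$$
Young's inequality in $t$ and Plancherel's theorem give $\|\mathcal Th\|_2\le\kappa\|h\|_2$.

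**Lemma 6.** *There is $\gamma>0$ such that, for every ball $B\subset\mathbb R^{1+d}$ and every $h\in L^2\cap L^\infty$,*
$$[\mathcal Th]_B\le C\sum_{j\ge1}2^{-j\gamma}\big(\operatorname{av}_{2^jB}|h|^m\big)^{1/m}.$$

*Proof.* The convolution kernel of $\mathcal T$ is $k(t,x)=\mathbf 1_{t<0}\nabla p_{-t}(x)$, which is homogeneous of degree $-n$. Fourier inversion gives $|k|\le C|t|^{-n}$ and $|\nabla_{t,x}k|\le C|t|^{-n-1}$ for $t\neq0$.

We also have $\int|x|^{1/2}|\nabla p_1|\,dx<\infty$; see [2, Lemma 2.1]. Indeed, separating small and large jumps writes $p_1$ as the convolution of a Schwartz density with a law that has a finite moment of order $1/2$. By scaling,
$$\int_{|x|\ge1/4}|\nabla p_t|^{m'}dx\le Ct^{\,d-nm'+1/2}=Ct^{-3/4}. \tag{11}$$
In particular, $k$ is locally in $L^{m'}$ away from the origin. We claim that
$$\|k(\cdot+z)-k\|_{L^{m'}(\{1\le|\cdot|\le2\})}\le C|z|^\gamma\qquad\text{for }|z|\le\tfrac12. \tag{12}$$
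It suffices to consider small $z$. Let $\eta=|z|^{1/(2n+2)}\ge|z|$. On $\{|t|>2\eta\}$ the difference is at most $C|z|\eta^{-n-1}=C|z|^{1/2}$. On $\{|t|\le2\eta\}$, (11) bounds the norm of each term by $C\eta^{1/(4m')}$. This proves (12).

Now split $h$ into its restrictions to $2B$ and to the annuli $2^{j+1}B\setminus2^jB$, $j\ge1$. For the first piece use the $L^2$ bound. For the $j$-th annulus, (12), scaling and Hölder's inequality bound the oscillation on $B$ by $C2^{-j\gamma}(\operatorname{av}_{2^{j+1}B}|h|^m)^{1/m}$. Summing over $j$ proves the lemma. ∎

Fix $q>2m$ with $q\ge C_0(1+K^2)$. We first assume the global condition
$$|b|\le K,\qquad\operatorname{osc}(b,B)\le\delta_0\quad\text{for all balls }B, \tag{13}$$
where $\delta_0>0$ will be chosen below.

**Step 1: an a priori estimate.** For $g\in C_c^\infty(\mathbb R^{1+d})$ put $u(t,\cdot)=\int_t^\infty p_{r-t}*g(r,\cdot)\,dr$. Then $u\in C_b^\infty$, $-(\partial_t+L)u=g$, and $\nabla u=\mathcal Tg\in L^2\cap L^\infty$. Set
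$$f=g-b\cdot\nabla u=-(\partial_t+L+b\cdot\nabla)u .$$

Fix an integer $J$ and a ball $B$ with centre $z_0=(t_0,x_0)$. Choose $c(t)$ with $|c|\le K$ and $\operatorname{av}_{2^JB}|b-c|\le2\delta_0$. Define
$$\Phi(t,x)=\Big(t,\ x+\int_{t_0}^tc(r)\,dr\Big),\qquad h=g-c\cdot\nabla u=f+(b-c)\cdot\nabla u .$$
Then $-(\partial_t+L)(u\circ\Phi)=h\circ\Phi$, and $u\circ\Phi$ vanishes for large $t$. Taking Fourier transforms in $x$ gives $(\nabla u)\circ\Phi=\mathcal T(h\circ\Phi)$.

The map $\Phi$ fixes $z_0$, preserves Lebesgue measure, and is bi-Lipschitz with constant $1+K$. Lemma 6 therefore yields
$$[\nabla u]_B\le C\sum_{j\ge1}2^{-j\gamma}\big(\operatorname{av}_{2^jB}|h|^m\big)^{1/m}.$$
For $j\le J$ we have $\operatorname{av}_{2^jB}|b-c|^{2m}\le C2^{Jn}\delta_0$. For $j>J$ we use $|b-c|\le2K$. Let $\mathsf M$ be the Hardy–Littlewood maximal operator and let $\#$ denote the sharp function. Hölder's inequality gives the pointwise bound
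$$(\nabla u)^\#\le C(\mathsf M|f|^m)^{1/m}+C\Big((2^{Jn}\delta_0)^{1/(2m)}+2^{-J\gamma}\Big)\big(\mathsf M|\nabla u|^{2m}\big)^{1/(2m)} .$$

Take $L^q$ norms and use the Fefferman–Stein and Hardy–Littlewood inequalities. Choose $J$ large and then $\delta_0$ small, so that the last term is absorbed. We obtain $\|\mathcal Tg\|_q\le C\|f\|_q$.

The same argument applies to $\lambda b$ for $\lambda\in[0,1]$. The case $\lambda=0$ shows that $\mathcal T$ is bounded on $L^q$. In general we get
$$\|g\|_q\le C\|g-\lambda b\cdot\mathcal Tg\|_q,\qquad \lambda\in[0,1]. \tag{14}$$

**Step 2: uniqueness of marginals.** The operator $b\cdot\mathcal T$ preserves the subspace $L^q((-\infty,T)\times\mathbb R^d)$. By (14) and the method of continuity, $\mathrm{Id}-b\cdot\mathcal T$ is invertible on this subspace.

Given $f$ in the subspace, we can therefore choose $g_j\in C_c^\infty((-\infty,T)\times\mathbb R^d)$ with $f_j=g_j-b\cdot\mathcal Tg_j\to f$ in $L^q$. Let $u_j$ correspond to $g_j$ as in Step 1, so that $u_j(T,\cdot)=0$. For any weak solution $X$, Theorem 1 and Itô's formula give
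$$\mathbb E\int_0^Tf(t,X_t)\,dt=\lim_j\mathbb E\int_0^Tf_j(t,X_t)\,dt=\lim_j\mathbb E\,u_j(0,X_0).$$
By right continuity, the one-dimensional marginals of $X$ are determined by the initial law. The same holds from any starting time, and by conditioning from a random starting time.

**Step 3: uniqueness in law and localization.** Consider the martingale problem for $\partial_t+L+b\cdot\nabla$ on $\mathbb R^{1+d}$. By Section 2.2 it has a solution for every initial law. We use two standard facts about such problems, both valid for bounded Borel coefficients.

- Uniqueness of one-dimensional marginals for all initial laws implies well-posedness [3, Theorem 4.4.2].
- If the operator agrees near each point with an operator whose martingale problem is well posed, then its own martingale problem is well posed [3, Theorems 4.6.1 and 4.6.2].

The first fact gives well-posedness under (13).

Now let $\omega_b\le\delta:=\delta_0/4$ and fix $z_0$. Choose $R$ such that $\operatorname{osc}(b,B)\le2\delta$ for all $B\subset B(z_0,3R)$. For $0<\varepsilon<1$ put
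$$\eta(z)=\min\big\{1,\ \varepsilon\log^+(\varepsilon R/|z-z_0|)\big\}.$$
This function equals 1 near $z_0$ and vanishes outside $B(z_0,\varepsilon R)$. Its BMO norm is at most $C\varepsilon$, because $\log|z|\in\mathrm{BMO}$.

A ball $B$ of radius at most $R$ that meets the support of $\eta$ lies in $B(z_0,3R)$. For such a ball, the inequality
$$|\eta b-(\operatorname{av}_B\eta)\,c|\le|b-c|+K|\eta-\operatorname{av}_B\eta|$$
gives $\operatorname{osc}(\eta b,B)\le2\delta+C\varepsilon$. For a ball of radius greater than $R$, $\operatorname{av}_B|\eta b|\le K\varepsilon^n$.

So $\eta b$ satisfies (13) for small $\varepsilon$, and it equals $b$ near $z_0$. The second fact completes the proof. ∎

## 4. Proof of Theorem 3

Fast oscillation of the drift in $x_2$ or in $t$ averages it arithmetically. Fast oscillation in $x_1$ averages it by a different, nonlinear mean. We alternate the two to build two sequences of continuous drifts that have the same almost everywhere limit but different effective velocities.

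### 4.1 The nonlinear mean

On $\mathbb T$, let $H$ be the conjugate function operator, with multiplier $-i\operatorname{sgn}k$, and let $\Lambda=H\frac d{dy}$. For smooth $B:\mathbb T\to\mathbb R$ define
$$\theta=\arctan(B/\sigma),\quad\bar\theta=\int_{\mathbb T}\theta,\quad\mathcal M(B)=\sigma\tan\bar\theta,\quad J_B=\frac{e^{-H\theta}\cos\theta}{\cos\bar\theta},\quad\chi_B(y)=\int_0^y(J_B-1). \tag{15}$$

The function $G=e^{i(\theta+iH\theta)}$ extends holomorphically to the unit disc, with value $e^{i\bar\theta}$ at the centre. Hence $\int\operatorname{Re}G=\cos\bar\theta$ and $H\operatorname{Re}G=\operatorname{Im}G-\sin\bar\theta$. We also have $J_B=\operatorname{Re}G/\cos\bar\theta$ and $\sigma\operatorname{Im}G=B\operatorname{Re}G$. It follows that $\chi_B$ is smooth and periodic, and that
$$-\sigma\Lambda\chi_B+B(1+\chi_B')=\mathcal M(B). \tag{16}$$

Take $\theta_0(y)=\frac{3\pi}8+\frac\pi{16}\sin2\pi y$ and $B_0=\sigma\tan\theta_0$. The function $\cos^2$ is strictly convex on $(\pi/4,\pi/2)$, so Jensen's inequality gives
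$$\frac d{dh}\mathcal M(B_0+h)\Big|_{h=0}=\frac{\int\cos^2\theta_0}{\cos^2\bar\theta_0}>1 .$$
We can therefore fix $h>0$, a small absolute multiple of $\sigma$, such that
$$u_1=\mathcal M(B_0),\qquad u_2=\mathcal M(B_0+h)\qquad\text{satisfy}\qquad\lambda:=\frac h{u_2-u_1}\in(0,1).$$
With $c=(B_0-\lambda u_1)/(1-\lambda)$, we have
$$(B_0,\ B_0+h)=\lambda\,(u_1,u_2)+(1-\lambda)\,(c,c). \tag{17}$$

Set $K_*=\sigma^{-1}\max(|u_1|,|u_2|,\|c\|_\infty)$. This is an absolute constant. Let $K\ge K_*\sigma$, and let $\triangle\subset[-K,K]^2$ be the triangle with vertices
$$P=(u_1,u_2),\qquad P_+=(K,K),\qquad P_-=(-K,-K).$$
By (17), the pair $(B_0,B_0+h)$ takes values in $\triangle$, and its barycentric coordinate at $P$ is identically $\lambda<1$. On the other hand, its componentwise $\mathcal M$-mean is $P$ itself.

### 4.2 Two homogenization limits

Let $\Xi_t\in\mathbb T^2$ be $(X_t\cdot e_1,X_t\cdot e_2)$ in case (a), and $(X_t\cdot e_1,t)$ in case (b). We regard functions of $y=(y_1,y_2)\in\mathbb T^2$ as functions of $(t,x)$ accordingly. For the characters $\gamma_j(y)=e^{2\pi ij\cdot y}$,
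$$(\partial_t+L)\gamma_j=-2\pi\Psi(j)\gamma_j,$$
where $\Psi(j)=\psi(j_1e_1+j_2e_2)$ in case (a) and $\Psi(j)=\sigma|j_1|-ij_2$ in case (b). In both cases $\Psi$ is Lipschitz and positively 1-homogeneous. It satisfies $\Psi(k,0)=\sigma|k|$, and $\Psi(0,k)\ne0$ for $k\neq0$.

For continuous $V:\mathbb T^2\to[-K,K]$, let $X$ be the solution with drift $Ve_1$ and $X_0=x$. It is unique in law by Theorem 2. Define
$$F_x(V)=\mathbb E\int_0^1V(\Xi_t)\,dt .$$
Below, $\{\cdot\}$ denotes the fractional part.

**Lemma 7.** *Let $V,V_N:\mathbb T^2\to[-K,K]$, with $V$ continuous. Assume one of the following.*

*(i) For a smooth $B$ and a Borel set $E$ on which $V=\mathcal M(B)$, we have $V_N(y)=B(Ny_1)$ on $E$ and $V_N=V$ off $E$.*

*(ii) $V_N-V$ is a fixed finite linear combination of functions $\mathbf 1_{\{Ny_2\}<\alpha(y)}-\alpha(y)$, where each $\alpha:\mathbb T^2\to[0,1]$ is continuous.*

*If $\tilde V_N:\mathbb T^2\to[-K,K]$ are continuous and $\|\tilde V_N-V_N\|_{L^1}\to0$, then $\sup_x|F_x(\tilde V_N)-F_x(V)|\to0$.*

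*Proof.* Let $x_N\to x$, and let $X^N$ be the solution with drift $\tilde V_Ne_1$ started at $x_N$. Call a uniformly bounded sequence of Borel functions $f_N$ on $\mathbb T^2$ *negligible* if
$$\mathbb E\Big|\int_0^tf_N(\Xi^N_r)\,dr\Big|\to0\quad\text{for every }t.$$
Fix $q$ as in Theorem 1. By that theorem, the negligible sequences form a vector space that is closed for the seminorm $\limsup_N\|f_N\|_{L^q(\mathbb T^2)}$. In particular, $\tilde V_N-V_N$ is negligible.

Suppose that smooth functions $\phi_N$ tend to zero uniformly, and that $f_N=(\partial_t+L+\tilde V_N\partial_{x_1})\phi_N$ is uniformly bounded. Then $f_N$ is negligible, because the martingale property gives
$$\mathbb E\Big|\int_0^tf_N(\Xi_r^N)\,dr\Big|^2=2\operatorname{Re}\,\mathbb E\int_0^t\overline{f_N(\Xi^N_r)}\,\big(\phi_N(\Xi^N_t)-\phi_N(\Xi^N_r)\big)\,dr\le4t\|f_N\|_\infty\|\phi_N\|_\infty .$$
For $j,k\in\mathbb Z^2$, the choice $\phi_N=(2\pi N)^{-1}\gamma_{j+Nk}$ gives
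$$f_N=\gamma_j\gamma_{Nk}\big(-\Psi(k)+ik_1\tilde V_N\big)+O(1/N).$$
Trigonometric polynomials are dense in $L^q$, and $\|\tilde V_N-V_N\|_q\to0$. Hence, for every bounded Borel $g$ and every $k\in\mathbb Z^2$,
$$g\,\gamma_{Nk}\,\big(-\Psi(k)+ik_1V_N\big)\quad\text{is negligible.} \tag{18}$$

In case (i), take $g=\mathbf 1_E$ and $k=(k_1,0)$, and sum (18) against the rapidly decreasing coefficients $2\pi\hat\chi_B(k_1)$. We find that
$$\mathbf 1_E\,\big(-\sigma\Lambda\chi_B+B\chi_B'\big)(Ny_1)$$
is negligible. By (16), this function equals $V-V_N$.

In case (ii), take $k=(0,k_2)$ with $k_2\ne0$. By (18) and density, $g(y)\varphi(Ny_2)$ is negligible for every bounded Borel $\varphi$ on $\mathbb T$ with mean zero. So $\mathbf 1_{\{Ny_2\}<\tilde\alpha}-\tilde\alpha$ is negligible whenever $\tilde\alpha:\mathbb T^2\to[0,1]$ is a simple function. Given $\alpha$, choose a simple $\tilde\alpha$ with $|\alpha-\tilde\alpha|\le\varepsilon$. The two indicators differ only where $|\{Ny_2\}-\tilde\alpha|\le\varepsilon$. This set has measure at most $2\varepsilon+o(1)$, since rapidly oscillating periodic functions converge weakly to their means. Letting $\varepsilon\to0$ shows that $V_N-V$ is negligible.

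In both cases $\tilde V_N-V$ is negligible, which is condition (10). Lemma 5 and uniqueness for the drift $Ve_1$ give $F_{x_N}(\tilde V_N)\to F_x(V)$. They also give $F_{x_N}(V)\to F_x(V)$. Since $F_x$ is periodic in $x$, compactness gives uniform convergence. ∎

### 4.3 The iteration

We construct continuous maps $w_n=(w_n^1,w_n^2):\mathbb T^2\to\triangle$, starting from $w_0\equiv P$. Put
$$E_n=\{w_n=P\},\qquad D_n=\{w_n\notin\{P_-,P_+\}\}.$$
The maps will satisfy
$$|D_n\setminus E_n|\le2^{-n},\qquad|D_{n+1}|\le\lambda|D_n|+2^{1-n},\qquad|\{w_{n+1}\ne w_n\}|\le|D_n|+2^{-n}, \tag{19}$$
$$\sup_x|F_x(w^i_{n+1})-F_x(w^i_n)|\le2^{-n-3}(u_2-u_1),\qquad i=1,2. \tag{20}$$

Any Borel map $\mathbb T^2\to\triangle$ agrees with a continuous $\triangle$-valued map outside a set of measure at most $1/N$. This follows from the theorems of Lusin and Tietze, followed by projection onto $\triangle$. We call the continuous map a *$1/N$-modification*.

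Suppose $w_n$ is given, and let $\varepsilon>0$ be small.

**First lamination.** Replace $w_n$ on $E_n$ by $(B_0,B_0+h)(Ny_1)$, and let $\tilde w$ be a $1/N$-modification of the result. Lemma 7(i) applies to both components. So we can fix $N\ge1/\varepsilon$ with $\sup_x|F_x(\tilde w^i)-F_x(w_n^i)|\le\varepsilon$ for $i=1,2$.

Write $\tilde w=\alpha P+\alpha_-P_-+\alpha_+P_+$ in barycentric coordinates, which are continuous functions of $y$. By (17),
$$\int_{\mathbb T^2}\alpha\le\lambda|E_n|+|D_n\setminus E_n|+\varepsilon\le\lambda|D_n|+2^{-n}+\varepsilon .$$

**Second lamination.** With a new integer $N$, define
$$\hat w_N=P_++\mathbf 1_{\{Ny_2\}<\alpha+\alpha_-}(P_--P_+)+\mathbf 1_{\{Ny_2\}<\alpha}(P-P_-).$$
This map takes only the values $P,P_-,P_+$. It equals $\tilde w$ wherever $\tilde w=P_\pm$. Approximating $\alpha$ by simple functions shows that $|\{\hat w_N=P\}|\to\int\alpha$.

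Lemma 7(ii) applies to both components of $\hat w_N-\tilde w$. Let $w_{n+1}$ be a $1/N$-modification of $\hat w_N$. For large $N$,
$$|D_{n+1}\setminus E_{n+1}|\le\varepsilon,\qquad|D_{n+1}|\le\int\alpha+2\varepsilon,\qquad|\{w_{n+1}\neq w_n\}|\le|D_n|+2\varepsilon,$$
and $\sup_x|F_x(w^i_{n+1})-F_x(w_n^i)|\le2\varepsilon$. For small $\varepsilon$, this completes the induction.

**The limit.** Since $\lambda<1$, (19) implies
$$\sum_n|D_n|<\infty,\qquad\sum_n|\{w_{n+1}\ne w_n\}|<\infty.$$
By the Borel–Cantelli lemma, for almost every $y$ the sequence $w_n(y)$ is eventually constant and equal to $P_+$ or $P_-$. Thus $w_n^1$ and $w_n^2$ converge almost everywhere to the *same* Borel function $V:\mathbb T^2\to\{-K,K\}$.

Fix $x$. Since $F_x(w_0^i)=u_i$, (20) gives $|F_x(w_n^i)-u_i|\le(u_2-u_1)/4$ for all $n$. Apply Lemma 5 to each of the two sequences of drifts $(w_n^ie_1)_n$. We obtain weak solutions $X^{(1)}$ and $X^{(2)}$, both started at $x$ and both with drift $Ve_1$, such that
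$$\Big|\int_0^1\mathbb E\,V(\Xi^{(i)}_t)\,dt-u_i\Big|\le\frac{u_2-u_1}4,\qquad i=1,2.$$
The two integrals differ, so the one-dimensional marginals differ. ∎

## 5. Proof of Theorem 4

Here $L=-\sigma\Lambda$ on periodic functions. Let $|b|\le K$. The definitions (15) make sense for any Borel $B$ with $|B|\le K$, and $J_B>0$ almost everywhere.

Choose $s>1$ with $s\arctan(K/\sigma)<\pi/2$. For smooth $B$, the mean value property of $e^{is(\theta+iH\theta)}$ gives
$$\int e^{-sH\theta}\cos(s\theta)=\cos(s\bar\theta).$$
Hence $\|J_B\|_{L^s}\le C(K,\sigma)$.

Suppose that smooth functions $B_\varepsilon$ with $|B_\varepsilon|\le K$ converge to $B$ almost everywhere. Since $H$ is bounded on $L^2$, $J_{B_\varepsilon}\to J_B$ in measure. By the $L^s$ bound, the convergence also holds in $L^1$. Thus $\chi_{B_\varepsilon}\to\chi_B$ uniformly, and $\mathcal M(B_\varepsilon)\to\mathcal M(B)$.

Let $X^1,X^2$ solve (1) with the same $X_0$ and $Z$. Their difference is Lipschitz in time, so their minimum and maximum are also solutions. We may therefore assume $X^1\le X^2$. Let
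$$\tau=t\wedge\inf\{r:|X_r^1|\vee|X^2_r|>R\}.$$
The scaling $X_r\mapsto X_{cr}/c$ preserves the law of $Z$ and the bound $K$, so we may assume $R=1/4$. Let $B$ be 1-periodic, with $|B|\le K$ and $B=b$ on $[-R,R]$.

Let $X=X_0+Y+Z$ be either solution. By Theorem 1, its expected occupation measure on $\mathbb T$ up to time $\tau$ has a density $\rho$. Write $f^\varepsilon=g_\varepsilon*f$. Following a mollification device of Krylov that is also used in [2], put
$$B_\varepsilon=\frac{(B\rho)^\varepsilon+B^\varepsilon}{\rho^\varepsilon+1}.$$
These functions are smooth, bounded by $K$, and converge to $B$ almost everywhere. They satisfy $(B\rho)^\varepsilon-B_\varepsilon\rho^\varepsilon=B_\varepsilon-B^\varepsilon$.

Apply Itô's formula to $\phi=(\chi_{B_\varepsilon})^\varepsilon$ and use (16):
$$\begin{aligned}\mathbb E\big[\phi(X_\tau)-\phi(X_0)+Y_\tau\big]&=\int_{\mathbb T}\big(\rho^\varepsilon L\chi_{B_\varepsilon}+(B\rho)^\varepsilon J_{B_\varepsilon}\big)\\&=\mathcal M(B_\varepsilon)\,\mathbb E\tau+\int_{\mathbb T}J_{B_\varepsilon}(B_\varepsilon-B^\varepsilon).\end{aligned}$$
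The last integral tends to zero by the $L^s$ bound. Therefore
$$\mathbb E\big[\chi_B(X_\tau)-\chi_B(X_0)+Y_\tau\big]=\mathcal M(B)\,\mathbb E\tau.$$
Subtracting the identities for $X^2$ and $X^1$ gives
$$\mathbb E\int_{X^1_\tau}^{X^2_\tau}J_B(y)\,dy=0 .$$
Since $J_B>0$ almost everywhere, $X^1_\tau=X_\tau^2$ almost surely. As $t$ and $R$ were arbitrary, pathwise uniqueness follows. Uniqueness in law follows from the Yamada–Watanabe theorem [8, 9]. ∎
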